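\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Elliptic Operators whose Eigenfunctions\\ all have at most Two Nodal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a selfadjoint elliptic differential operator on a closed manifold. We ask whether $P$ must have eigenfunctions with arbitrarily many nodal domains, a question raised for Schr\"odinger operators by T.~Hoffmann-Ostenhof. We show that the answer is negative for operators of order four and six. There is a closed flat manifold with an operator of order six, with constant coefficients, for which every nonconstant eigenfunction has exactly two nodal domains. In order four there are at most four. These functions also form a complete system of eigenfunctions of the Laplacian. On a four-dimensional orbifold we give an operator for which the property persists at high energy after the addition of any bounded potential. The question for all eigenfunctions of a second order operator remains open.
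\end{abstract}

\section{Introduction}

Consider a closed connected Riemannian manifold $M$ and a real, selfadjoint, elliptic differential operator $P$ on $M$ with positive principal symbol. Its spectrum is a sequence of eigenvalues
\[
\lambda_1\le\lambda_2\le\lambda_3\le\dots
\]
tending to $+\infty$. Eigenfunctions will always be real valued. The nodal domains of an eigenfunction $u$ are the connected components of $\{u\ne0\}$, and $\mu(u)$ denotes their number.

For $P=-\Delta+V$, Courant's theorem gives $\mu(u_n)\le n$ for an eigenfunction $u_n$ associated with $\lambda_n$; see \cite{Pl} and \cite{AHH} for refinements. In dimension one, Sturm's theorem gives a matching lower bound. In higher dimension there is no such bound for individual eigenfunctions. Hoffmann-Ostenhof \cite{OWR} asked whether at least
\begin{equation}\label{HO}
\limsup_{n\to\infty}\mu(u_n)=+\infty .
\end{equation}
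When there are multiple eigenvalues, one can ask for \eqref{HO} along every orthonormal basis of eigenfunctions, or only along a suitable one. To disprove the second, weaker statement one has to control every function in every eigenspace.

In this paper we construct a closed manifold on which the first statement fails for the Laplacian, and on which even the second fails for elliptic operators of order four and six. To our knowledge these are the first elliptic differential operators on a closed manifold for which $\mu$ is known to be bounded on the set of all eigenfunctions. We do not obtain such an operator of order two, so this form of Hoffmann-Ostenhof's question is not settled here.

The results are stated in Section~\ref{S2}, and Section~\ref{S3} shows their limits. Section~\ref{S4} contains some elementary facts about sums of five plane waves, which are used in Section~\ref{S5} to prove the results on the manifold. Section~\ref{S6} gives examples, and Section~\ref{S7} treats potentials.

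\section{Main results}\label{S2}

We first describe the manifold. Let $\F=\Z/5\Z$, $\zeta=e^{2\pi i/5}$ and
\[
E=\Big\{t=(t_a)_{a\in\F}\in\R^5\ \Big|\ \sum_a t_a=0\Big\},\qquad
\Lambda=E\cap 2\pi\Z^5,\qquad T_0=E/\Lambda .
\]
The shift $(St)_a=t_{a+1}$ is an isometry of the four-dimensional torus $T_0$. It fixes the point $\tau=\frac{2\pi}5(1,1,1,1,-4)$ of $T_0$, which has order five.

Let $G=\F^2$. Up to scalar multiples there are six nonzero linear forms on $G$. We choose representatives $\chi_1,\dots,\chi_6$ and put $\eta_\ell=\chi_{\ell+1}$, with $\chi_7=\chi_1$. The group $G$ acts by isometries on $T=T_0^6$, whose points are written $x=(x^1,\dots,x^6)$, through
\begin{equation}\label{action}
(gx)^\ell=S^{\chi_\ell(g)}x^\ell+\eta_\ell(g)\,\tau .
\end{equation}
This action is free. Indeed, for $g\neq0$ there is an $\ell$ with $\chi_\ell(g)=0$, and then $\eta_\ell(g)\ne0$. Hence
\[
X=T/G
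\]
is a closed connected flat manifold of dimension $24$. We identify functions on $X$ with $G$-invariant functions on $T$, and with their lifts to $E^6$.

Let $L_g$ be the linear part of \eqref{action}. For even $m$, let $\mathcal P_m$ be the space of real homogeneous polynomials of degree $m$ on $E^6$ which are invariant under all $L_g$. Each $p\in\mathcal P_m$ defines a real symmetric differential operator $p(D)$ on $X$, where $D=-i\nabla$. We call $p$ \emph{elliptic} if $p(\xi)>0$ for $\xi\ne0$. The elliptic polynomials form an open cone containing $|\xi|^m$. A property is said to hold for \emph{generic} $p$ if it holds outside a countable union of hyperplanes of $\mathcal P_m$.

\begin{theorem}\label{main}~\\
i) For generic elliptic $p\in\mathcal P_6$, every nonconstant eigenfunction of $p(D)$ on $X$ has exactly two nodal domains.\\
ii) For generic elliptic $p\in\mathcal P_4$, every eigenfunction of $p(D)$ on $X$ has at most four nodal domains.\\
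In both cases every eigenfunction of $p(D)$ is also an eigenfunction of $-\Delta$.
\end{theorem}

These operators can be taken arbitrarily close to $(-\Delta)^3$ and to $\Delta^2$ respectively. Since the eigenfunctions of $p(D)$ are complete, we get:

\begin{corollary}\label{basis}~\\
There is an orthonormal basis $(u_n)_{n\ge1}$ of $L^2(X)$, consisting of eigenfunctions of the Laplacian, such that $\mu(u_n)=2$ for all $n\ge2$.
\end{corollary}

The basis is explicit. The characters of $T$ are the functions $e_k(x)=e^{ik\cdot x}$ with $k\in(\Lambda^*)^6$, where
\[
\Lambda^*=\{\kappa\in E\mid \kappa_a-\kappa_b\in\Z\text{ for all }a,b\}\subset\mathbb Q^5 .
\]
We put
\begin{equation}\label{phi}
\phi_k(x)=\sum_{g\in G}e_k(gx).
\end{equation}
The geometric content of Theorem~\ref{main} is the following.

\begin{theorem}\label{waves}~\\
Let $k\ne0$ and $A\in\C$, and suppose that $u=\Re(A\phi_k)$ does not vanish identically. Then $\{u>0\}$ and $\{u<0\}$ are nonempty and connected in the universal cover $E^6$, and hence in $X$.
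\end{theorem}

For operators of higher order the phenomenon is stable under perturbation. We prove this on an orbifold. Let $\mathbb T^4=(\R/2\pi\Z)^4$ and
\[
R(x_0,x_1,x_2,x_3)=(x_1,x_2,x_3,-x_0),
\]
a rotation of order eight. Functions on the orbifold $\mathcal O=\mathbb T^4/\langle R\rangle$ are the $R$-invariant functions on $\mathbb T^4$. Let $\mathcal Q$ be the space of real $R$-invariant homogeneous polynomials of degree four.

\begin{theorem}\label{potential}~\\
For almost every elliptic $q\in\mathcal Q$ and every integer $N\ge6$, the operator $P=q(D)^N$ on $\mathcal O$ has the following properties.\\
i) For every real $V\in L^\infty(\mathcal O)$, all eigenfunctions of $P+V$ with sufficiently large eigenvalue have exactly two nodal domains.\\
ii) If $\|V\|_\infty$ is small enough, all eigenfunctions of $P+V$ have at most two nodal domains.
\end{theorem}

\begin{remark}~\\
Sequences of eigenfunctions with two nodal domains go back to Stern \cite{St} and Lewy \cite{Le}. The closest earlier results are those of Jung and Zelditch \cite{JZ2,JZ3} on generic invariant metrics on nontrivial circle bundles, and their extension to torus bundles by Cianci, Judge, Lin and Sutton \cite{CJLS}. There every eigenfunction which is not invariant has two nodal domains. The invariant ones come from the base, are infinite in number, and are not controlled. Our argument is fibrewise like theirs, but the fibre is a four-torus carrying five waves instead of a circle carrying one. This also covers the eigenfunctions which live on a single fibre, so that no family is left over. In the opposite direction, \eqref{HO} is known for certain negatively curved surfaces with a symmetry; see \cite{GRS,JZ1}.
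\end{remark}

\begin{remark}~\\
The manifold $X$ is an analogue, for the prime five, of the Hantzsche--Wendt manifold \cite{HW}. Flat manifolds of this kind, with vanishing first Betti number, were studied by Hiller and Sah \cite{HS}.
\end{remark}

\section{Converse results}\label{S3}

The next two statements show that neither the topology of $X$ nor the genericity of $p$ can be dispensed with.

\begin{proposition}\label{betti}~\\
Let $Y$ be a closed connected flat manifold with $b_1(Y)>0$. Let $P$ be a differential operator on $Y$ which is given in flat charts by real even polynomials in $D$. Then $P$ has eigenfunctions with arbitrarily many nodal domains.
\end{proposition}

\begin{proof}
Harmonic one-forms on $Y$ are parallel. A nonzero one with periods in $2\pi\Z$ is the differential of an affine surjection $\theta:Y\to\R/2\pi\Z$. Then $\cos(j\theta)$ is an eigenfunction of $P$ with at least $2j$ nodal domains.
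\end{proof}

\begin{proposition}\label{weyl}~\\
There is $c>0$ such that, for every $j\ge1$, the Laplacian on $X$ has an eigenfunction with eigenvalue $40j^2$ and at least $cj^4$ nodal domains.
\end{proposition}

\begin{proof}
Put $t=x^1$ and $W_j(x)=\prod_{0\le a<b\le4}\sin\big(j(t_a-t_b)\big)$. Since $\sum t_a=0$, this is a constant multiple of the Vandermonde determinant of the numbers $e^{2ijt_a}$. Its frequencies are therefore the permutations of $2j(-2,-1,0,1,2)$, so that $-\Delta W_j=40j^2W_j$. It is invariant under translation by $\tau$ and under the even permutation $S$, and so it is a function on $X$.

On each nodal domain in $E$, every difference $t_a-t_b$ stays in an interval of length $\pi/j$. These domains thus have volume $O(j^{-4})$, which gives the lower bound on $T$. Passing to $X$ divides the count by at most $25$.
\end{proof}

\begin{remark}~\\
Proposition~\ref{weyl} uses a symmetry which a generic $p\in\mathcal P_2$ does not have. We do not know whether $\mu$ is bounded for such $p$, that is, for the Laplacian of a generic flat metric on $X$. Our proof does not apply, because quadratic invariants do not separate the orbits of $G$ on the lattice.
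\end{remark}

\section{Basic tools}\label{S4}

For $c=(c_a)_{a\in\F}\in\C^5$ we consider the $\Lambda$-periodic function
\[
f_c(y)=\Re\sum_{a\in\F}c_ae^{iy_a},\qquad y\in E .
\]
If $c_ae^{iy_a}=u_a+iv_a$ with $u_a,v_a$ real, then
\begin{equation}\label{expand}
f_c(y+h)=\sum_a(u_a\cos h_a-v_a\sin h_a),\qquad h\in E.
\end{equation}
So $y$ is a critical point if and only if all the $v_a$ are equal. At a local maximum we have in addition
\begin{equation}\label{hess}
\sum_a u_ah_a^2\ge0\qquad\text{for all }h\in E .
\end{equation}
Every component of $\{f_c>0\}$ in $E$ covers a component of the corresponding set in the compact torus $T_0$. Hence $f_c$ attains its supremum on every component.

\subsection{No nodal domain is shallow}

\begin{lemma}\label{climb}~\\
Every component $U$ of $\{f_c>0\}$ contains a point where $f_c\ge\frac1{10}\max_a|c_a|$.
\end{lemma}

\begin{proof}
Let $y$ maximize $f_c$ on $U$. Put $H=f_c(y)=\sum u_a>0$, and let $v$ be the common value of the $v_a$. By \eqref{hess}, $u_a+u_b\ge0$ for $a\ne b$. It follows that $u_a\le H$, and then that $-u_a\le u_b\le H$. Thus $|u_a|\le H$ for all $a$.

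For $h=(2,-1,-1,0,0)$, formula \eqref{expand} gives
\begin{align*}
f_c(y+th)&=H-u_0(1-\cos2t)-(u_1+u_2)(1-\cos t)+v(2\sin t-\sin 2t)\\
&\ge H(1-3t^2)+2v\sin t\,(1-\cos t).
\end{align*}
The right hand side is positive if $|t|\le\frac12$ and $vt\ge0$. The corresponding segment therefore lies in $U$. At its end point we obtain
\[
H\ge2|v|\sin\tfrac12\,(1-\cos\tfrac12)\ge|v|/9 .
\]
Hence $|c_a|\le|u_a|+|v|\le10H$.
\end{proof}

\subsection{Five waves of equal amplitude}

\begin{lemma}\label{equal}~\\
If all the $|c_a|$ are equal and nonzero, then $\{f_c>0\}$ is a nonempty connected subset of $E$.
\end{lemma}

\begin{proof}
The set is nonempty because $f_c$ is nonzero with mean zero. After a translation and a normalization, we have to consider $f(Y)=\sum\cos Y_a$ on a hyperplane $\sum Y_a=\theta$ of $\R^5$. It suffices to join, inside $\{f>0\}$, all local maxima at which $f>0$.

At such a point the numbers $\sin Y_a$ are equal. So the numbers $u_a=\cos Y_a$ have the same modulus, which is not zero. None of them is negative, by \eqref{hess} with $h$ a permutation of $(4,-1,-1,-1,-1)$. The point is therefore one of
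\[
Y(n)=\beta(n)(1,1,1,1,1)+2\pi n,\qquad
\beta(n)=\frac15\Big(\theta-2\pi\sum_a n_a\Big),\quad n\in\Z^5,
\]
with $|\beta(n)|<\pi/2$.

Let $\delta_a$ denote the basis vectors of $\Z^5$. We claim that if $0\le\beta(n)<\pi/2$, then $f>0$ on the segment from $Y(n)$ to $Y(n+\delta_a)$. Writing $\beta=\beta(n)$, we have on this segment
\[
f=4\cos(\beta-t)+\cos(\beta+4t),\qquad 0\le t\le2\pi/5 .
\]
If $\beta-t\le2\pi/5$, then $f\ge4\cos(2\pi/5)-1>0$. Otherwise put $\varepsilon=\pi/2-\beta$ and $s=t+\varepsilon\in(0,\pi/10)$. Then
\[
f=4\sin s-\sin(4t-\varepsilon)>4\sin s-\sin4s>0 .
\]
This proves the claim. By symmetry, if $-\pi/2<\beta(n)\le0$, then $f>0$ on the segment from $Y(n)$ to $Y(n-\delta_a)$.

Each of these steps changes $\beta$ by $2\pi/5$. So every local maximum is joined to a point $Y(n)$ with $0\le\beta(n)<2\pi/5$, and this condition fixes $\sum n_a$. For such $n$, both $Y(n)$ and $Y(n+\delta_a-\delta_b)$ are joined to $Y(n+\delta_a)$. The vectors $\delta_a-\delta_b$ generate the lattice $\{\sum n_a=0\}$, so all these points are joined to each other.
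\end{proof}

\subsection{Families}

\begin{lemma}\label{slide}~\\
Let $\Omega$ be a connected open subset of a Euclidean space, and let $c:\Omega\to\C^5\setminus\{0\}$ be continuous. Suppose that the five numbers $|c_a(\omega_0)|$ are equal for some $\omega_0\in\Omega$. Then
\[
\mathcal U=\{(y,\omega)\in E\times\Omega\mid f_{c(\omega)}(y)>0\}
\]
is nonempty and connected.
\end{lemma}

\begin{proof}
By Lemma~\ref{equal} it suffices to join any $(y,\omega)\in\mathcal U$, inside $\mathcal U$, to the slice over $\omega_0$. Take a path $\omega(s)$ from $\omega$ to $\omega_0$ and put $\delta=\min_s\max_a|c_a(\omega(s))|>0$. Choose a subdivision $(s_j)$ such that
\[
\sum_a|c_a(\omega(s))-c_a(\omega(s_j))|<\delta/10\qquad\text{for }s_j\le s\le s_{j+1}.
\]
Suppose that we have reached the slice over $\omega(s_j)$. By Lemma~\ref{climb} we can move inside this slice, staying in $\mathcal U$, to a point $y_j$ where the function is at least $\delta/10$. The path $(y_j,\omega(s))$ then stays in $\mathcal U$ for $s_j\le s\le s_{j+1}$.
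\end{proof}

We shall take for $\Omega$ the set where one of the coefficients does not vanish. The next lemma shows that it is connected.

\begin{lemma}\label{codim}~\\
Let $n\ge0$, and let $\Psi(y,z)$ be a trigonometric polynomial on $T_0\times T_0^n$ of the form
\[
\Psi(y,z)=\sum_{b\in\F}\big(A_b(z)e^{iy_b}+B_b(z)e^{-iy_b}\big).
\]
Suppose that, for every $z$ and every $w\in\C$ with $|w|=1$, at most one of the five numbers $C_b=wA_b(z)+\overline{wB_b(z)}$ vanishes. Then $\{\Psi\ne0\}$ is connected and dense in $E^{n+1}$.
\end{lemma}

\begin{proof}
We regard $T_0$ as a real algebraic subset of $\C^5$ through the coordinates $e^{iy_b}$, and use the dimension theory of semialgebraic sets \cite{BCR}.

Fix $z$. The zeros of $\Psi(\cdot,z)$ at which its differential has real rank two form a surface. At any other zero there is a $w$ with $|w|=1$ such that $\Re(w\Psi)=f_C$ is critical. This means that $\Im(C_be^{iy_b})=v$ for all $b$ and some real $v$. For given $(w,v)$, at least four of these equations leave at most two values for $e^{iy_b}$, and the remaining coordinate is determined by the other four. The set of such triples $(w,v,y)$ thus has dimension at most two, and so has its projection to $T_0$.

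Each fibre of $\{\Psi=0\}$ over $T_0^n$ has therefore dimension at most two. So $\{\Psi=0\}$ is a closed set which is a finite union of submanifolds of codimension at least two. Its lift to $E^{n+1}$ has a connected and dense complement.
\end{proof}

\subsection{An arithmetic fact}

\begin{lemma}\label{cyclo}~\\
Let $\kappa\in\Lambda^*\setminus\{0\}$. Then $\sum_b\kappa_b\zeta^{jb}\ne0$ for all $j\in\F\setminus\{0\}$, and $t\mapsto(\kappa\cdot S^at)_{a\in\F}$ is a linear automorphism of $E$.
\end{lemma}

\begin{proof}
The minimal polynomial of $\zeta^j$ over $\mathbb Q$ is $1+z+\dots+z^4$. If the sum vanished, the rational numbers $\kappa_b$ would all be equal, and hence zero. The four vectors $(\zeta^{jb})_b$ with $j\neq0$ form a basis of $E\otimes\C$. They are eigenvectors of the map in the statement, with these sums as eigenvalues.
\end{proof}

\section{Proof of the main theorems}\label{S5}

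For $k=(k^1,\dots,k^6)\in(\Lambda^*)^6$, let $J(k)=\{\ell\mid k^\ell\ne0\}$. Define $s_\ell\in\F$ by $e^{ik^\ell\cdot\tau}=\zeta^{s_\ell}$, and consider the linear form $\sigma_k=\sum_\ell s_\ell\eta_\ell$ on $G$. By Lemma~\ref{cyclo}, for $\ell\in J(k)$ we may replace $x^\ell\in E$ by the new variable $y^\ell\in E$ given by $y^\ell_a=k^\ell\cdot S^ax^\ell$. Then
\begin{equation}\label{phiy}
\phi_k=\sum_{g\in G}\zeta^{\sigma_k(g)}\prod_{\ell\in J(k)}\exp\big(iy^\ell_{\chi_\ell(g)}\big).
\end{equation}
The size of $k$ no longer appears. The variables $x^\ell$ with $\ell\notin J(k)$ play no role and will be omitted.

\subsection{Proof of Theorem \ref{waves}}

Since $A$ is arbitrary, it is enough to treat $\{u>0\}$.

\noindent{\bf Suppose first that $J(k)=\{\ell\}$.} The forms $\chi_\ell$ and $\eta_\ell$ are coordinates on $G$. So $\phi_k=0$ if $s_\ell\ne0$, and $\phi_k=5\sum_a\exp(iy^\ell_a)$ if $s_\ell=0$. Lemma~\ref{equal} applies.

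\noindent{\bf Suppose now that $J(k)$ contains two indices $\ell\neq\ell'$.} We use $a=\chi_\ell(g)$ and $b=\chi_{\ell'}(g)$ as coordinates on $G$, and write $\sigma_k=\alpha a+\beta b$. Put $y=y^\ell$ and $y'=y^{\ell'}$, and let $z$ stand for the remaining variables. By \eqref{phiy}, $u=f_{c(y',z)}(y)$, where
\[
c_a(y',z)=A\sum_{b}\zeta^{\alpha a+\beta b}\,e^{iy'_b}
\prod_{r\in J(k)\setminus\{\ell,\ell'\}}\exp\big(iy^r_{\chi_r(a,b)}\big).
\]
Lemma~\ref{codim} applies to $c_0$, with $|A_b|=|A|\ne0$ and $B_b=0$. Hence $\Omega=\{c_0\ne0\}$ is connected and dense.

Since $\prod_b\zeta^{-\beta b}=1$, there is $y'\in E$ with
\begin{equation}\label{special}
e^{iy'_b}=\zeta^{-\beta b}\qquad(b\in\F).
\end{equation}
For this $y'$ and $z=0$ we have $c_a=5A\zeta^{\alpha a}$. By Lemma~\ref{slide}, the set $\{u>0\}\cap(E\times\Omega)$ is nonempty and connected. It is dense in $\{u>0\}$, which is therefore connected.\hfill$\Box$

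\subsection{Separation of orbits}

Write $k\sim_mk'$ if $p(k)=p(k')$ for all $p\in\mathcal P_m$. The next lemma is in the spirit of the recovery of rational sequences from their higher autocorrelations; see \cite{GM}.

\begin{lemma}\label{separate}~\\
Let $m\in\{4,6\}$, and let $k,k'\in(\Lambda^*)^6$ satisfy $k\ne0$ and $k\sim_mk'$. Then there are $g\in G$ and signs $\varepsilon_\ell$ such that $(k')^\ell=\varepsilon_\ell(L_gk)^\ell$ for all $\ell$. The signs can be taken all equal, except possibly when $m=4$ and $\#J(k)=2$.
\end{lemma}

\begin{proof}
Taking $p=|\xi|^m$ gives $|k|=|k'|$. Multiplying by powers of $|\xi|^2$, and taking real and imaginary parts, we see that all invariant homogeneous polynomials of even degree at most $m$, real or complex, agree at $k$ and $k'$.

For a nonzero linear form $\chi=j\chi_\ell$ on $G$, put $z_\chi(\xi)=\sum_a\xi^\ell_a\zeta^{-ja}$. These functions determine $\xi$ and satisfy
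\[
z_{-\chi}=\overline{z_\chi},\qquad z_\chi(L_g\xi)=\zeta^{\chi(g)}z_\chi(\xi).
\]
A monomial in the $z_\chi$ is thus invariant if its indices add up to zero.

The monomials $z_\chi z_{-\chi}$ show that $J(k')=J(k)=:J$. By Lemma~\ref{cyclo}, for nonzero $\chi$ on a line $\F\chi_\ell$ with $\ell\in J$ we can define
\[
\rho(\chi)=z_\chi(k')/z_\chi(k),
\]
and we have $\rho(-\chi)=\rho(\chi)^{-1}$. The monomial $z_\chi^3z_{2\chi}$ gives $\rho(2\chi)=\rho(\chi)^{-3}$. Applying this twice, we get $\rho(\chi)^{-1}=\rho(4\chi)=\rho(\chi)^9$. Hence
\[
\rho(\chi)=\varepsilon(\chi)\,\zeta^{\nu(\chi)},\qquad\varepsilon(\chi)=\pm1,\quad \nu(\chi)\in\F,
\]
with $\varepsilon(2\chi)=\varepsilon(\chi)$ and $\nu(2\chi)=2\nu(\chi)$. Since $2$ generates the multiplicative group of $\F$, on each of these lines $\varepsilon$ is a constant $\varepsilon_\ell$ and $\nu$ is linear.

If $\#J\le2$, there is $g\in G$ with $\nu(\chi)=\chi(g)$ on all these lines. If $\#J\ge3$, we choose $g$ such that this holds on two of them. Any three distinct lines contain nonzero forms with $\chi+\chi'+\chi''=0$. The invariant monomial $z_{3\chi}^2z_{\chi'}z_{\chi''}$ then gives
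\[
\varepsilon(\chi')\varepsilon(\chi'')=1,\qquad \nu(\chi)+\nu(\chi')+\nu(\chi'')=0 .
\]
So all the signs are equal, and $\nu(\chi)=\chi(g)$ on every line indexed by $J$. In all cases $(k')^\ell=\varepsilon_\ell(L_gk)^\ell$.

Finally, if $m=6$, the monomial $z_\chi^2z_{-2\chi}\,z_{\chi'}^2z_{-2\chi'}$ gives $\varepsilon(\chi)\varepsilon(\chi')=1$ for any two lines.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Each pair of lattice points with $k\not\sim_mk'$ defines a hyperplane $\{p(k)=p(k')\}$ of $\mathcal P_m$. Let $p$ be elliptic and outside these countably many hyperplanes.

Averaging over $G$ commutes with $p(D)$. So the complex eigenspace of $p(D)$ on $X$ for the eigenvalue $\lambda$ is spanned by the $\phi_k$ with $p(k)=\lambda$. The eigenvalue zero gives the constants. For $\lambda>0$, the vectors $k$ which occur are equivalent under $\sim_m$. They have the same length, which proves the last assertion of the theorem.

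Note that $\phi_{L_gk}$ is a constant multiple of $\phi_k$, and that $\phi_{-k}=\overline{\phi_k}$. If $m=6$ or $\#J(k)\ne2$, Lemma~\ref{separate} shows that every real eigenfunction is of the form $\Re(A\phi_k)$. By Theorem~\ref{waves} it has exactly two nodal domains. This proves i).

For ii) it remains to treat $J(k)=\{\ell,\ell'\}$. Let $\tilde k$ be obtained from $k$ by changing the sign of $k^{\ell'}$. A real eigenfunction is now of the form
\[
u=\Re(A\phi_k+B\phi_{\tilde k}),
\]
and by Theorem~\ref{waves} we may assume $AB\ne0$. The roles of $\ell$ and $\ell'$ can be exchanged, since this replaces $\tilde k$ by $-\tilde k$. With the coordinates $a,b,y,y'$ used above, write $\sigma_k=\alpha a+\beta b$ and $\sigma_{\tilde k}=\alpha'a+\beta'b$. Then $u=f_{c(y')}(y)$, where
\[
c_a(y')=A\zeta^{\alpha a}\sum_b\zeta^{\beta b}e^{iy'_b}
+B\zeta^{\alpha'a}\sum_b\zeta^{\beta'b}e^{-iy'_b}.
\]

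\noindent{\bf Suppose first that $(s_\ell,s_{\ell'})\ne(0,0)$.} We may assume $s_\ell\ne0$. The form $\sigma_k+\sigma_{\tilde k}=2s_\ell\eta_\ell$ is not zero on $\ker\chi_\ell$, so $\beta+\beta'\neq0$. For $|w|=1$, the number $wA\zeta^{\beta b}+\overline{wB}\,\zeta^{-\beta'b}$ therefore vanishes for at most one $b$. By Lemma~\ref{codim}, $\{c_0\ne0\}$ is connected and dense. At the point \eqref{special} the second sum vanishes, and $c_a=5A\zeta^{\alpha a}$. Applying Lemma~\ref{slide} to $c$ and to $-c$, we conclude as before that $\mu(u)=2$.

\noindent{\bf Suppose now that $s_\ell=s_{\ell'}=0$.} With $\Phi(y)=\sum_ae^{iy_a}$, we have $c_a=A\Phi(y')+B\overline{\Phi(y')}$ for every $a$. If $|A|\ne|B|$, Lemmas~\ref{codim} and~\ref{slide} again give $\mu(u)=2$. If $|A|=|B|$, there are real numbers $\gamma,\gamma'$ such that
\[
u=2|A|\,\Re\big(e^{i\gamma}\Phi(y)\big)\,\Re\big(e^{i\gamma'}\Phi(y')\big).
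\]
By Lemma~\ref{equal} each factor has two nodal domains in $E$. So $u$ has four nodal domains in the universal cover, and at most four in $X$.\hfill$\Box$

\section{Illustrative examples}\label{S6}

\subsection{Dilations}

For every $j\ge1$ the function
\[
F_j(x^1)=\sum_{a\in\F}\cos\big(j(x^1_a-x^1_{a+1})\big)
\]
is defined on $X$. It is an eigenfunction of the Laplacian with eigenvalue $2j^2$, and it has two nodal domains by Theorem~\ref{waves}. On a torus, by contrast, $\cos(jk\cdot x)$ has $2j$ nodal domains when $k$ is primitive; see \cite{BH}. Dilation does not increase the count for $F_j$ because there are only two nodal domains already in the universal cover.

The product $F_1(x^1)F_1(x^2)$ has four nodal domains. It is an eigenfunction of $p(D)$ for every $p\in\mathcal P_4$. Indeed, in an invariant quartic monomial involving only the first two components, the indices on each of the two lines must add up to zero. Degree one on a line is thus impossible, and the monomial is even in each component. So the bound in Theorem~\ref{main}~ii) is attained.

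\subsection{Three waves are not enough}

The manifold can be built in the same way from the prime three, but Lemma~\ref{equal} then fails. On the plane $y_0+y_1+y_2=0$, the function $\cos y_0+\cos y_1+\cos y_2$ equals $-1$ on all the lines $y_a\in\pi+2\pi\Z$. Its positive nodal domains are therefore bounded. After dilation by $j$, their number on the quotient is at least a constant times $j^2$.

\section{Adding a potential}\label{S7}

\subsection{A stable model}

\begin{lemma}\label{stable}~\\
Let $f\in C^2(\R^4)$ be periodic with respect to some lattice. Suppose that $f-\sum_{j=0}^3\cos y_j$ and its partial derivatives of order at most two are bounded by $1/10$. Then $f$ has exactly two nodal domains in $\R^4$.
\end{lemma}

\begin{proof}
By periodicity, every component of $\{f>0\}$ contains a local maximum. At that point $|\sin y_j|\le1/10$ and $\cos y_j\ge-1/10$, hence $\cos y_j\ge9/10$, for all $j$. So $f>0$ on the segment joining it to the nearest point of $2\pi\Z^4$. On the edges of this lattice we have $f\ge2-1/10$. Thus $\{f>0\}$ is connected. The same argument applies to $-f(y+(\pi,\pi,\pi,\pi))$.
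\end{proof}

\subsection{Spectral gaps}

The characteristic polynomial $z^4+1$ of $R$ is irreducible over $\mathbb Q$. So for $k\in\Z^4\setminus\{0\}$ the integer linear map
\begin{equation}\label{ymap}
x\mapsto y,\qquad y_j=k\cdot R^jx\quad(0\le j\le3),
\end{equation}
is invertible. By Cramer's rule its inverse has norm $O(|k|^3)$.

\begin{lemma}\label{gap}~\\
For almost every $q\in\mathcal Q$ there is $\gamma>0$ such that
\[
|q(k)-q(k')|\ge\gamma\max(|k|,|k'|)^{-9}
\]
whenever $k,k'\in\Z^4$ lie on different orbits of $R$.
\end{lemma}

\begin{proof}
We first show that $\mathcal Q$ separates these orbits. Let $\omega=e^{i\pi/4}$ and $w_j(\xi)=\sum_{a=0}^3\xi_a\omega^{-ja}$ for $j=1,3$. The pair $(w_1,w_3)$ determines $\xi$, and $w_j(R\xi)=\omega^jw_j(\xi)$. By irreducibility, neither $w_j$ vanishes on $\Z^4\setminus\{0\}$. The real and imaginary parts of
\[
|w_1|^4,\quad|w_3|^4,\quad w_1^3\overline{w_3},\quad w_3^3\overline{w_1}
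\]
belong to $\mathcal Q$. Suppose that they agree at $k\ne0$ and $k'$. Then the ratios $\rho_j=w_j(k')/w_j(k)$ have modulus one, with $\rho_3=\rho_1^3$ and $\rho_1=\rho_3^3$. So $\rho_1=\omega^n$ for some $n$, and $k'=R^nk$.

The space $\mathcal Q$ has a basis of polynomials with integer coefficients. In this basis, $q\mapsto q(k)-q(k')$ is a nonzero linear form with integer coefficients when $k$ and $k'$ lie on different orbits. In a fixed ball of $\mathcal Q$, the inequality of the lemma therefore fails for this pair on a set of measure at most $C\gamma\max(|k|,|k'|)^{-9}$. The sum over $(k,k')\in\Z^8\setminus\{0\}$ is $O(\gamma)$, and we let $\gamma$ tend to zero.
\end{proof}

\subsection{Proof of Theorem \ref{potential}}

Take an elliptic $q$ as in Lemma~\ref{gap}, and put $p=q^N$ with $N\ge6$. Below, $c$ and $C$ denote positive constants depending only on $q$ and $N$. For $k,k'$ on different orbits and $r=\max(|k|,|k'|)$, we have
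\begin{equation}\label{biggap}
|p(k)-p(k')|\ge|q(k)-q(k')|\max\big(q(k),q(k')\big)^{N-1}\ge c\,r^{11}.
\end{equation}

Let $(P+V)u=\lambda u$ with $\|u\|_2=1$. Since $\|(P-\lambda)u\|_2\le\|V\|_\infty$, there is $k\in\Z^4$ with $|p(k)-\lambda|\le\|V\|_\infty$. Put $K=\max(1,|k|)$ and $\varepsilon=\|V\|_\infty/K$. In both cases of the theorem $\varepsilon$ is as small as we wish, and in case i) we also have $k\ne0$.

For $k'$ outside the orbit of $k$ we have $r=\max(K,|k'|)$, and \eqref{biggap} gives $|p(k')-\lambda|\ge c\,r^{11}/2$ once $\varepsilon$ is small. The Fourier coefficients satisfy $(p(k')-\lambda)\hat u(k')=-\widehat{Vu}(k')$. Summing over these $k'$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{tail}
\sum(1+|k'|^2)\,|\hat u(k')|\le C\|V\|_\infty\Big(\sum r^{-18}\Big)^{1/2}\le C\varepsilon K^{-6}.
\end{equation}

Since $u$ is real and $R$-invariant, and $R^4=-I$, its Fourier coefficients on the orbit of $k$ are equal and real. Therefore
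\[
u(x)=\alpha\sum_{j=0}^3\cos(k\cdot R^jx)+v(x),\qquad\|v\|_{C^2}\le C\varepsilon K^{-6},
\]
and $|\alpha|\ge c$ by the normalization.

If $k=0$, then $u$ has no zero. If $k\ne0$, we pass to the variables \eqref{ymap}. In these variables $v/\alpha$ has $C^2$ norm at most $C\varepsilon$. By Lemma~\ref{stable}, $u$ has exactly two nodal domains in $\R^4$, and hence in $\mathcal O$.\hfill$\Box$

\end{document}
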